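\documentclass{elsarticle}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{proposition}{Proposition}
\newdefinition{rmk}{Remark}
\newcommand{\norm}[1]{\Vert #1 \Vert}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}

\begin{document}
\begin{frontmatter}
\title{Finite-time blow-up for every diffusion exponent $m<1$ in a repulsive chemotaxis-consumption system in higher dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study radial solutions of
\[
\partial_tu=\nabla\cdot(D(u)\nabla u)+\nabla\cdot(u\nabla v),\qquad 0=\Delta v-uv
\]
in a ball of $\mathbb{R}^n$, $n\ge3$, with no flux for $u$ and $v=M>0$ on the boundary. For $D(\xi)=(1+\xi)^{m-1}$, Ahn, Kang and Kim obtained unbounded solutions when $m<2/n$ and $M$ is large, with a finite blow-up time if $n=3$, and asked about the range $2/n\le m<1$. We prove that finite-time blow-up occurs for every $m<1$, $n\ge3$ and $M>0$, and for a set of radial data that is dense in $L^{n/2}$. Hence $m=1$ is the critical exponent in all these dimensions. The proof covers every nonincreasing $D$ with $\int_1^\infty D(\xi)\,d\xi/\xi<\infty$. We also show that a restriction on the data is necessary: if $m$ is close to $1$, there are smooth data whose solutions are global and bounded for all large $M$.
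\end{abstract}
\end{frontmatter}

\section{Introduction}
Populations that orient themselves by a chemical which they also consume are commonly described by systems of the form
\begin{equation}\label{general}
\partial_tu=\nabla\cdot(D(u)\nabla u)-\nabla\cdot(uS(u,v)\nabla v),\qquad \tau\partial_tv=\Delta v-uv,
\end{equation}
where $u$ is the cell density and $v$ the signal concentration. The maximum principle keeps $v$ bounded, and most of the theory is concerned with global solvability; see the survey \cite{LW}.

Singularities have been found for radial solutions of \eqref{general} when $\tau=0$ and $v$ is prescribed on the boundary. Let $D(\xi)=(1+\xi)^{m-1}$. For the singular repulsive sensitivity $S=-1/v$, Wang and Winkler \cite{WW} obtained finite-time blow-up for $m<1$. For $S=-1$ and $n=2$, Ahn and Winkler \cite{AW} showed that $m=1$ is critical: if $m<1$, every radial datum leads to blow-up once the boundary value is large. Nonlinear sensitivities were treated by Zeng and Li \cite{ZL}, whose blow-up result is planar, and Robin conditions for $n=2,3$ by Kim and Ahn \cite{KA}. In the attractive case $S=1$, the critical exponent is $m=0$ in every dimension \cite{W26}.

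This paper deals with $S=-1$ and $n\ge3$, that is, with
\begin{equation}\label{main}
\begin{cases}
\partial_tu=\nabla\cdot(D(u)\nabla u)+\nabla\cdot(u\nabla v),&x\in\Omega,\ t>0,\\
0=\Delta v-uv,&x\in\Omega,\ t>0,\\
\nu\cdot(D(u)\nabla u+u\nabla v)=0,\quad v=M,&x\in\partial\Omega,\ t>0,\\
u(\cdot,0)=u_0,&x\in\Omega,
\end{cases}
\end{equation}
in $\Omega=B_R\subset\mathbb{R}^n$. We always assume that $D\in C^2([0,\infty))$ is positive and that
\begin{equation}\label{init}
u_0\in W^{1,\infty}(\Omega)\ \text{ is radial and nonnegative, with } u_0\not\equiv0 .
\end{equation}
Local solvability is known.

\begin{proposition}[{\cite[Proposition 1]{AKK}}]\label{local}
For each $M>0$, problem \eqref{main} has a unique maximal classical solution, with
\[
u\in C(\overline\Omega\times[0,T_{max}))\cap C^{2,1}(\overline\Omega\times(0,T_{max})),\qquad v\in C^{2,0}(\overline\Omega\times(0,T_{max}))
\]
and $u\in C([0,T_{max});W^{1,p}(\Omega))$ for some $p>n$. It is radial and positive for $t>0$, it conserves $\int_\Omega u$, and $v\le M$. If $T_{max}<\infty$, then $u$ is unbounded as $t\to T_{max}$.
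\end{proposition}

The closest earlier work is that of Ahn, Kang and Kim \cite{AKK}. For $D(\xi)=(1+\xi)^{m-1}$ they proved that all these solutions are global and bounded if $m>1$, or if $m=1$ and $M<2/(n-2)$. For $0<m<2/n$ and each $u_0$, they proved that the solution is unbounded when $M\ge M^*(u_0)$, and that $T_{max}<\infty$ if also $n=3$. They left open whether blow-up can occur for $2/n\le m<1$, and for $n\ge4$ their result allows $T_{max}=\infty$. Our first theorem produces finite-time blow-up in all these cases, without any largeness of $M$.

\begin{thm}\label{thm1}
Let $n\ge3$ and $R>0$, and assume that
\begin{equation}\label{dini}
D'\le0\quad\text{and}\quad\int_1^\infty\frac{D(\xi)}{\xi}\,d\xi<\infty.
\end{equation}
Let $f$ satisfy \eqref{init}, and let $M_0>0$ and $\varepsilon>0$. Then there is $u_0$ satisfying \eqref{init}, with $\int_\Omega u_0=\int_\Omega f$ and $\norm{u_0-f}_{L^{n/2}(\Omega)}<\varepsilon$, such that for every $M\ge M_0$ the solution of \eqref{main} blows up at a time
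\[
T_{max}\le\varepsilon/M .
\]
Moreover, $v\ge\vartheta M$ in $\Omega\times(0,T_{max})$, where $\vartheta:=\exp(-1-R^2\norm{f}_{L^\infty(\Omega)})$.
\end{thm}

Condition \eqref{dini} holds for $D(\xi)=(1+\xi)^{m-1}$ with any $m<1$, and even for $D(\xi)=(\ln(e+\xi))^{-\gamma}$ with $\gamma>1$. By the boundedness result of \cite{AKK}, the conclusion fails for each $m\ge1$. Among power laws, Theorem~\ref{thm1} therefore gives the exact range.

In view of \cite{AW,AKK}, one might expect that for all $m<1$ \emph{every} $u_0$ leads to blow-up when $M$ is large. For $n\ge3$ this is false.

\begin{thm}\label{thm2}
Let $n\ge3$, $R>0$ and $D(\xi)=(1+\xi)^{m-1}$ with $1-\frac1{12n}<m<1$. Let $f\in C^3(\overline\Omega)$ be radial and nonnegative with $f(0)>0$. Then there is $\lambda_0>0$ such that for each $\lambda\ge\lambda_0$ one can find $M_1>0$ with the following property. For every $M\ge M_1$, the solution of \eqref{main} with $u_0=\lambda f$ is global, and $\sup_{t>0}\norm{u(\cdot,t)}_{L^\infty(\Omega)}<\infty$.
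\end{thm}

\begin{rmk}
We do not determine the exact set of $m$ for which every datum blows up at all large $M$. It contains $(0,\frac2n)$ by \cite{AKK} and is disjoint from $(1-\frac1{12n},1)$; the constant $12$ is not optimized. Note also that the blow-up theorem of \cite{AKK} needs only an upper bound for $D$, whereas Theorem~\ref{thm1} uses monotonicity. We do not claim that the integral condition in \eqref{dini} is necessary.
\end{rmk}

\textbf{Plan of the paper.}\quad An aggregate may consume the very signal that drives it. To prove Theorem~\ref{thm1}, we show that a sufficiently steep profile stays steep (Lemma~\ref{lemkey}), which keeps $v$ away from zero (Lemma~\ref{lemv}). A localized moment, in the tradition of \cite{Nagai}, then forces blow-up. Lemma~\ref{lemkey} is a maximum principle of Friedman--McLeod type \cite{FM}. Souplet and Winkler \cite{SW} applied such an argument to the averaged density in the Keller--Segel system. Here the spatial variation of $v$ causes a nonlocal error, which we cancel by adding a local second moment to the barrier. The formulation in terms of dense sets of data follows \cite{W13}.

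For Theorem~\ref{thm2} we use a barrier in the opposite direction. It keeps the solution from forming a peak below a moving length scale $\ell(t)$ (Lemma~\ref{lemharnack}). This scale can become small only if a fixed part of the mass concentrates with it (Lemmas~\ref{lemiter} and~\ref{lemconf}), and such concentration is excluded by an $L^p$ estimate that exploits consumption (Lemma~\ref{lemp}).

We write $r=|x|$ and $\norm{\cdot}_p=\norm{\cdot}_{L^p(\Omega)}$, and set $L=\int_0^Rr^{n-1}u_0\,dr$ and $\Phi(\xi)=\int_0^\xi D$. Both proofs use the functions
\[
U=\int_0^r\rho^{n-1}u\,d\rho,\qquad F=\int_0^r\rho^{n-1}uv\,d\rho,\qquad \Psi=\int_0^r\rho^{n+1}u\,d\rho
\]
and the averages $w=nU/r^n$ and $\bar v=F/U$. From \eqref{main},
\begin{equation}\label{basic}
v_r=r^{1-n}F=\frac{rw\bar v}{n},\qquad w_r=\frac{n(u-w)}{r},\qquad U_t=r^{n-1}\big(\Phi(u)_r+uv_r\big).
\end{equation}
Thus $v$ and $\bar v$ are nondecreasing in $r$, and $v(0,t)\le\bar v\le v$. Let $\cT=\partial_t-(U_t/U_r)\partial_r$ be the time derivative at fixed enclosed mass. Since $\Psi=r^2U-2\int_0^r\rho U\,d\rho$, we have $\cT\Psi=-2\int_0^r\rho U_t\,d\rho$, that is,
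\begin{equation}\label{moment}
\cT\Psi=2n\int_0^r\rho^{n-1}\Phi(u)\,d\rho-2r^n\Phi(u)-2\int_0^r\rho^{2-n}F\,dU,
\end{equation}
where $dU=\rho^{n-1}u\,d\rho$. Other symbols are local to each section.

\section{Finite-time blow-up for $m<1$}
In this section $D$, $f$, $M_0$, $\varepsilon$ and $\vartheta$ are as in Theorem~\ref{thm1}, and $M\ge M_0$.

\subsection{A slowly varying majorant of $D$}
\begin{lem}\label{lemgamma}
There is a positive nonincreasing $\Gamma_0\in C^2((0,\infty))$ with
\[
\int_1^\infty\frac{\Gamma_0(\xi)}{\xi}\,d\xi<\infty,\quad |\xi\Gamma_0'|\le\frac{\Gamma_0}{n},\quad|\xi^2\Gamma_0''|\le C(n)\Gamma_0,\quad\Phi(\xi)\le2\xi\Gamma_0(\xi).
\]
\end{lem}
\begin{proof}
Put $\kappa(x)=(x^{1/n}+x^{-1/n})^{-1}$ and
\[
\Gamma_0(\xi)=\int_0^\infty D(\xi x)\kappa(x)\frac{dx}{x}=\int_0^\infty D(y)\kappa(y/\xi)\frac{dy}{y}.
\]
The first formula gives monotonicity. It also gives the last inequality, because $\kappa(x)/x\ge\frac12$ on $(0,1)$. The derivative bounds follow from the second formula, since $|x\kappa'|\le\kappa/n$ and $|x^2\kappa''|\le C(n)\kappa$. Finally, $\int_1^\infty\kappa(y/\xi)\,d\xi/\xi\le2n\min\{1,y^{1/n}\}$, so integrability follows from \eqref{dini}.
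\end{proof}

Let $A=A_0/(\vartheta M_0)$, where $A_0=A_0(n)$ is a large constant determined in Lemma~\ref{lemkey} and in the proof of Theorem~\ref{thm1}. Define
\[
\Gamma=A\Gamma_0,\qquad k(z)=\frac1{\Gamma(1/z)},\qquad e(z)=\frac{zk'(z)}{k(z)},\qquad G(z)=\int_0^z\frac{d\zeta}{\zeta^{2/n}k(\zeta)}.
\]
Then $-\frac1n\le e\le0$ and $|ze'|\le C(n)$. Hence
\begin{equation}\label{G}
\frac{z^{1-2/n}}{k(z)}\le G(z)\le\frac{n}{n-2}\,\frac{z^{1-2/n}}{k(z)}.
\end{equation}
As $\xi/\Gamma(\xi)$ increases from $0$ to $\infty$, the equation $r^2W=3\Gamma(W)$ defines a decreasing function $W(r)$. It satisfies $W\to\infty$ and $r^2W\to0$ as $r\to0$, and $|dr/r|\le|dW/W|$. Therefore
\begin{equation}\label{W}
\int_0^{r_0}rW\,dr\le3\int_{W(r_0)}^\infty\frac{\Gamma(\xi)}{\xi}\,d\xi\to0,\qquad\int_0^{r_0}r^{n-1}W^{n/2}\,dr\to0
\end{equation}
as $r_0\to0$.

\subsection{Persistence of steep profiles}
Where $u>0$ we set
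\[
z=\frac1w,\quad X=\frac1u-\frac1w,\quad\delta=\frac Xz,\quad q=\frac\Psi U,\quad Y=r^2k(z)+\frac q\vartheta .
\]
Note that $0\le q\le r^2$ and $u=w/(1+\delta)$. Let $\cS=(U/U_r)\partial_r$. In the coordinates $(s,t)=(U,t)$ we have $\cS=s\partial_s$ and $\cT=\partial_t$, so these operators commute. From \eqref{basic} and $r^n=nUz$,
\begin{equation}\label{Srules}
\cS z=X,\qquad\cS r^2=\tfrac2n(1+\delta)r^2,\qquad\cS q=r^2-q,\qquad\cS\bar v=v-\bar v,
\end{equation}
and
\begin{equation}\label{Trules}
\cT z=-\bar v+aE,\qquad\cT r^2=\frac{2r^2}{nz}\cT z,\qquad\cT X=-(v-\bar v)+\cS(aE),
\end{equation}
where
\[
a=\frac{n^2D(u)}{(1+\delta)^2},\qquad E=\frac{\cS(1/u)}{r^2}=\frac{X+\cS X}{r^2}.
\]
The next lemma is the main step.

\begin{lem}\label{lemkey}
Let $A_0(n)$ be sufficiently large, $r_0\in(0,R)$ and $T<T_{max}$. Suppose that on $[0,r_0]\times[0,T]$
\begin{equation}\label{boot}
u>0,\qquad v\ge\vartheta M,\qquad r^2w\le3\Gamma(w),\qquad\Gamma(w)\le\vartheta.
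\end{equation}
If $X\ge Y$ for $t=0$ and for $r=r_0$, then $X\ge Y$ on $[0,r_0]\times[0,T]$.
\end{lem}
\begin{proof}
Here $C$ depends only on $n$. Let $J=X-Y+\beta$, where $\beta>0$ is so small that $\sigma:=\beta/z\le\sigma_0$ on $[0,r_0]\times[0,T]$. The number $\sigma_0=\sigma_0(n)\le\frac12$ is chosen below. The function $J$ is continuous, equals $\beta$ at $r=0$, and is positive for $t=0$ and for $r=r_0$. It suffices to show that $J$ has no zero. Otherwise, at a first zero we have $0<r<r_0$, $t>0$ and
\[
J=\cS J=0,\qquad\cS^2J\ge0,\qquad\cT J\le0 .
\]
Put $b=r^2k/z$. By \eqref{boot}, $b\le3$, $1/\vartheta\le k$ and $Y\le2r^2k$. At the zero, therefore, $-\sigma\le\delta\le2b$.

\emph{Step 1: the diffusive term.} By \eqref{Srules}, we have identically
\[
Y+\cS Y=r^2B,\qquad B:=k\Big(1+\frac2n+\Big(\frac2n+e\Big)\delta\Big)+\frac1\vartheta,
\]
and so $E=B+(J+\cS J-\beta)/r^2$. At the zero, $0<B\le Ck$ and $\cS X=r^2B-Y$. Since $\cS\delta=\cS X/z-\delta^2$, this gives $|\cS\delta|\le C(b+\sigma)$ and then $|\cS B|\le Ck(b+\sigma)$. Using $\beta/r^2=k\sigma/b$, we find
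\[
E=B-\frac{k\sigma}b,\qquad\cS E\ge\frac{k\sigma}{nb}-Ck(b+\sigma).
\]
Because $\cS u=-u^2r^2E$ and $D'\le0$,
\[
E\,\cS a=\frac{n^2|D'(u)|u^2r^2E^2}{(1+\delta)^2}-\frac{2aE\,\cS\delta}{1+\delta}\ge-Cak\Big(1+\frac\sigma b\Big)(b+\sigma).
\]
Consequently
\begin{equation}\label{step1}
\cS(aE)\ge ak\Big(\frac{\sigma}{nb}-Cb-C\sigma-C\frac{\sigma^2}b\Big)\ge-C'akb .
\end{equation}
For the last inequality we choose $\sigma_0$ with $C\sigma_0\le\frac1{2n}$ and use $C\le\frac1{2nb}+\frac{nC^2b}{2}$.

\emph{Step 2: the nonlocal term.} Integrating by parts twice and using $Uv\le F/\vartheta$, we get
\[
U(v-\bar v)=\int_0^r\rho^{1-n}UF\,d\rho\le\frac1{n-2}\int_0^r\rho^{2-n}(F+Uv)\,dU\le\frac2\vartheta\int_0^r\rho^{2-n}F\,dU .
\]
As $\Phi$ is concave, Jensen's inequality shows that the first two terms on the right of \eqref{moment} add up to at most
\[
2r^n(\Phi(w)-\Phi(u))\le2r^nD(u)(w-u)\le2nUD(u)\delta .
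\]
Hence
\begin{equation}\label{step2}
\frac{\cT q}\vartheta\le4nD(u)kb-(v-\bar v).
\end{equation}

\emph{Step 3: conclusion.} By \eqref{Trules} and $E\le Ck$,
\[
\cT(r^2k)=b\Big(\frac2n+e\Big)(-\bar v+aE)\le-\frac{b\bar v}n+Cakb .
\]
We combine this with \eqref{Trules}, \eqref{step1} and \eqref{step2}. The terms $v-\bar v$ cancel, and since $a\le4n^2D(u)$,
\[
\cT J\ge b\Big(\frac{\bar v}{n}-CD(u)k\Big).
\]
Now $u\ge w/7$, so $D(u)\le7\Phi(w)/w\le14\Gamma_0(w)$ by Lemma~\ref{lemgamma}. This means $D(u)k\le14/A$. Thus $\cT J\ge b\vartheta M_0(\frac1n-\frac{14C}{A_0})>0$ for large $A_0$, a contradiction.
\end{proof}

\subsection{The initial data and a lower bound for $v$}
For $\eta\in[0,1]$ and $r>0$, let $z^\eta(r)$ be the unique positive solution of
\begin{equation}\label{profile}
G(z^\eta)=2nr^2(z^\eta)^{-2/n}+\eta,
\end{equation}
and put
\[
w^\eta=\frac1{z^\eta},\qquad u^\eta=\frac1{z^\eta+4r^2k(z^\eta)}.
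\]
With $U=r^nw^\eta/n$, equation \eqref{profile} reads $G(z^\eta)=2n(nU)^{2/n}+\eta$. Applying $\cS$ gives $X=4r^2k$, so $w^\eta(r)$ is the average of $u^\eta$ over $B_r$. For $\eta>0$ the function $u^\eta$ is positive and Lipschitz on $[0,R]$. Each $w^\eta$ decreases in $r$, and $w^\eta\uparrow w^0$ as $\eta\downarrow0$. By \eqref{G}, the quotient $r^2w^\eta/\Gamma(w^\eta)$ is at most $\frac12$, and for $\eta=0$ it is at least $\frac1{2n}$. Therefore
\begin{equation}\label{profbounds}
u^\eta\le w^\eta\le W,\qquad w^0\ge\frac W{6n}.
\end{equation}

Given a small $r_0$, let $u_0$ be the continuous function that equals $u^\eta$ on $[0,r_0]$, is affine on $[r_0,2r_0]$, and equals $\mu f$ on $[2r_0,R]$. The constant $\mu$ is determined by $\int_\Omega u_0=\int_\Omega f$. By \eqref{W} and \eqref{profbounds}, $\mu\to1$ and $\norm{u_0-f}_{n/2}\to0$ as $r_0\to0$, uniformly in $\eta$. For small $r_0$ we also have
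\[
nU(r,0)\le(2r_0)^nW(r_0)+2\norm f_\infty r^n\qquad\text{for }r\ge r_0 .
\]
We can thus fix $r_0$ such that, for all $\eta\in[0,1]$, we have $\mu>0$, $\norm{u_0-f}_{n/2}<\varepsilon$ and
\begin{equation}\label{r0}
\Gamma\Big(\frac{W(r_0)}{24n}\Big)<\vartheta,\qquad\int_0^{r_0}rW\,dr+\int_{r_0}^Rr^{1-n}U(r,0)\,dr\le R^2\norm f_\infty+\frac12 .
\end{equation}
Next we fix $\eta_0\in(0,1]$ with $w^{\eta_0}(r_0)\ge W(r_0)/(12n)$. From now on $\eta\in(0,\eta_0]$, and $(u,v)$ is the solution starting from this $u_0$. Away from the origin it changes little as long as $Mt$ is small.

\begin{lem}\label{lemouter}
For each $h\in(0,1)$ there is $\tau>0$, independent of $\eta$ and $M$, with the following property. If $T<T_{max}$, $T\le\tau/M$ and $u(r_0/2,t)\le w(r_0/2,t)$ on $[0,T]$, then
\[
u(r_0,t)\le u_0(r_0)+h,\qquad|U(r,t)-U(r,0)|\le h\qquad\text{for }r\in[r_0,R],\ t\in[0,T].
\]
\end{lem}
\begin{proof}
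All constants here are independent of $\eta$ and $M$. On $I=[r_0/2,R]$ we have $0\le v_r\le CM$ by \eqref{basic}, and the data $u_0$ are uniformly bounded in $W^{1,\infty}(I)$. So we can choose functions $\bar u$, uniformly bounded in $C^2(I)$, with
\[
\bar u>u_0,\quad\bar u(r_0)\le u_0(r_0)+\tfrac h2,\quad\bar u(r_0/2)>nL(2/r_0)^n,\quad\bar u_r(R)\ge0 .
\]
We claim that $u<\bar u+KMt$ on $I\times[0,T]$ if $K$ is large and $K\tau\le h/2$. A first contact cannot occur at $r_0/2$, where $u\le w\le nL(2/r_0)^n$. Nor can it occur at $R$, where $u_r<0$ by the boundary condition. At an interior first contact,
\[
KM\le u_t\le D(u)\Big(\bar u_{rr}+\frac{n-1}r\bar u_r\Big)+\bar u_rv_r+Mu^2\le C(1+M),
\]
with $C$ independent of $K$. This is false for large $K$, because $M\ge M_0$. The first assertion follows, and $u\le C$ on $I\times[0,T]$.

Now let $r\in[r_0,R]$ and $0<d\le r_0/2$. Let $\zeta$ be a smooth probability density supported in $(r-d,r)$ with $\int|\zeta'|\le C/d$. Then $|U(r,t)-\int\zeta U|\le Cd$. By \eqref{basic} and an integration by parts, $|\frac{d}{dt}\int\zeta U|\le CM/d$. The choice $d=\sqrt\tau$ gives $|U(r,t)-U(r,0)|\le C\sqrt\tau$, which is at most $h$ for small $\tau$.
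\end{proof}

We can now verify the hypotheses of Lemma~\ref{lemkey} by continuation.

\begin{lem}\label{lemv}
There is $\tau>0$, independent of $\eta$ and $M$, such that for $t<T_1:=\min\{T_{max},\tau/M\}$ we have $w\le W$ on $(0,r_0]$ and $v\ge\vartheta M$ in $\Omega$.
\end{lem}
\begin{proof}
At $(r_0,0)$ we have $X=4r_0^2k(z)$, and $(u,w)$ lies in a compact subset of $(0,\infty)^2$ that does not depend on $\eta$. We may therefore choose $h<r_0^{n-2}/2$ so small that the conclusions of Lemma~\ref{lemouter} imply
\begin{equation}\label{lateral}
X(r_0,t)>2r_0^2k(z(r_0,t)),\qquad w(r_0,t)\ge\frac{W(r_0)}{24n}.
\end{equation}
Let $\tau$ correspond to this $h$. Since $(\ln v)_r\le r^{1-n}U$, we also have
\begin{equation}\label{kato}
\ln\frac M{v(0,t)}\le\int_0^Rr^{1-n}U(r,t)\,dr .
\end{equation}

Let $T^*$ be the supremum of all $T<T_1$ such that on $[0,T]$ all inequalities in \eqref{boot} are strict and $X(r_0,t)>Y(r_0,t)$. At $t=0$ these conditions hold by \eqref{profbounds}, \eqref{r0} and \eqref{kato}, and $X=4r^2k\ge2Y$ on $[0,r_0]$. Thus $T^*>0$.

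Suppose that $T^*<T_1$. By Lemma~\ref{lemkey}, $X\ge r^2k$ on $[0,r_0]\times[0,T^*]$. In particular $u\le w$ there, so $w$ is nonincreasing in $r$ and Lemma~\ref{lemouter} applies. Then \eqref{lateral} and \eqref{r0} give $\Gamma(w)<\vartheta$ on $[0,r_0]$ and $X(r_0,t)>Y(r_0,t)$. Furthermore,
\[
\cS G(z)=\frac{X}{z^{2/n}k}\ge(nU)^{2/n}=\cS\Big(\frac n2(nU)^{2/n}\Big).
\]
Integration from $r=0$ yields $G(z)\ge\frac n2r^2z^{-2/n}$. By \eqref{G}, this gives $r^2w\le2\Gamma(w)$, and hence $w\le W$. Finally, \eqref{r0} and the choice of $h$ show that the right side of \eqref{kato} is less than $R^2\norm f_\infty+1$, so $v>\vartheta M$. All the conditions are therefore strict at $T^*$, contrary to its definition. Hence $T^*=T_1$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm1}}
Let $c_1=(6n^2(n+2)(n+4))^{-1}$, and require $A_0\ge c_1^{-2}$. Choose $r_1\in(0,r_0)$ so small that $W_1:=W(r_1)$ satisfies
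\begin{equation}\label{r1}
\frac1{c_1\vartheta W_1}<\min\{\tau,\varepsilon\}.
\end{equation}
By \eqref{profbounds} we can fix $\eta\in(0,\eta_0]$ with $w^\eta(r_1)\ge W_1/(12n)$. This determines $u_0$, independently of $M$. Define
\[
\psi(r)=r\Big(1-\frac{r^2}{r_1^2}\Big),\qquad\phi(t)=\int_0^{r_1}\psi U\,dr,\qquad y(t)=\frac{\phi(t)}{r_1^{n+2}W_1}.
\]
Since $w^\eta$ is decreasing, $y(0)\ge c_1$.

For $0<t<T_1$ we compute $\phi'$ from \eqref{basic}. As $(r^{n-1}\psi)_r\le nr^{n-1}$, Jensen's inequality and Lemmas~\ref{lemv} and~\ref{lemgamma} give
\[
\int_0^{r_1}\psi r^{n-1}\Phi(u)_r\,dr\ge-r_1^n\Phi(w(r_1,t))\ge-r_1^n\Phi(W_1)\ge-\frac{r_1^{n+2}W_1^2}A .
\]
Next, $v_r\ge\vartheta Mr^{1-n}U$ by Lemma~\ref{lemv}, and $-(r^{1-n}\psi)_r\ge r^{1-n}$ on $(0,r_1)$. The Cauchy--Schwarz inequality gives $\phi^2\le\frac{r_1^{n+2}}{n+2}\int_0^{r_1}r^{1-n}U^2\,dr$. Therefore
\[
\int_0^{r_1}\psi U_rv_r\,dr\ge\frac{\vartheta M}2\int_0^{r_1}r^{1-n}U^2\,dr\ge\frac{2\vartheta M\phi^2}{r_1^{n+2}}.
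\]
Together these estimates show that $y'\ge W_1(2\vartheta My^2-1/A)$. Since $1/A\le\vartheta Mc_1^2$, it follows that $y\ge c_1$ and $y'\ge\vartheta MW_1y^2$ on $(0,T_1)$. Hence $T_1\le1/(c_1\vartheta MW_1)$. By \eqref{r1}, this forces $T_{max}=T_1<\varepsilon/M$. The lower bound for $v$ is contained in Lemma~\ref{lemv}.\qed

\section{Global boundedness of large solutions for $m$ close to $1$}
Now let $D$, $m$ and $f$ be as in Theorem~\ref{thm2}, and let $u_0=\lambda f$. Constants $C,c>0$ may depend on $n,R,m,f,\lambda$, but not on $M$ or $t$.

\subsection{Estimates of $\nabla v$ and $u$}
The average $\bar f(r)$ of $f$ over $B_r$ satisfies $f-\bar f=O(r^2)$. We can therefore fix $\ell_0\le R/(2n)$, independent of $\lambda$, with
\begin{equation}\label{l0}
f(r)>(1-r/\ell_0)^2\bar f(r)\qquad\text{for }0<r\le\ell_0 .
\end{equation}
Let $M\ge1$ be so large that $\ell_*:=M^{-3}<\ell_0$, and put
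\[
d=\tfrac12D\big(e^{2n}nL\ell_*^{-n}\big),\qquad C_0=n2^{n+1}e^{2n}.
\]
We define $\ell(t)$ by
\begin{equation}\label{ell}
(\ell^2)'=d\Big(1-\frac{\ell^2}{4\ell_0^2}\Big)-C_0v(2\ell,t),\qquad\ell(0)=\ell_0 .
\end{equation}
Then $\ell<2\ell_0<R/2$. Let $T^*$ be the first time at which $\ell=\ell_*$, and set $T^*=T_{max}$ if there is none. Our aim is to prove that $T^*=T_{max}$ for large $M$.

Since $F$ is nondecreasing in $r$, we have the following local form of \cite[Lemma 2]{AKK}:
\begin{equation}\label{vr}
v_r(r,t)\le\frac{2^{n-1}v(2r,t)}{r}\qquad\text{for }0<r\le R/2 .
\end{equation}
The choice \eqref{ell} allows us to remove the singularity of this bound.

\begin{lem}\label{lemharnack}
For $t<T^*$ and $r\le\ell(t)$ we have $u\ge\chi w$, where $\chi=(1-r/\ell(t))^2$. Moreover, $\norm{\nabla v(\cdot,t)}_\infty\le CM^4$ for $t<T^*$.
\end{lem}
\begin{proof}
Write $x=r/\ell$, and suppose first that $u\ge\chi w$ on $[0,\ell]$ at some time $t<T^*$. Then $w_r\ge-n(1-\chi)w/r\ge-2nw/\ell$. Together with \eqref{basic} and \eqref{vr}, this shows that on $[0,\ell]$
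\begin{equation}\label{harnack}
w\le e^{2n}w(\ell,t)\le e^{2n}nL\ell_*^{-n},\qquad w\bar v\le\frac{e^{2n}nv_r(\ell,t)}{\ell}\le\frac{C_0v(2\ell,t)}{4\ell^2}.
\end{equation}
Thus $v_r\le C_0M/\ell_*$ for $r\le\ell$. For $\ell\le r\le R/2$ we use \eqref{vr}, and for $r\ge R/2$ we use $v_r\le MLr^{1-n}$. So the second assertion follows from the first.

Let $J=u-\chi w$ and $T<T^*$. As $u_0\in C^3$, interior Schauder estimates give $u\in C^{2,1}(\overline B_{R/2}\times[0,T])$. Hence $J\ge xw-O(r^2)>0$ for small $r>0$, uniformly on $[0,T]$. Also $J>0$ at $r=\ell(t)$, and at $t=0$ by \eqref{l0}. If $J$ is not positive for all $0<r\le\ell(t)$ and $t\le T$, there is consequently a first zero with $0<r<\ell(t)$ and $t>0$. At this point $J_r=0$, $J_{rr}\ge0$ and $J_t\le0$. Moreover \eqref{harnack} holds, so $D(u)\ge2d$, and \eqref{ell} gives
\begin{equation}\label{ellbound}
\ell\ell'\le\tfrac14D(u)-2\ell^2w\bar v .
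\end{equation}

Set
\[
j=-\frac{r\chi_r}\chi=\frac{2x}{1-x},\qquad g=j+n(1-\chi).
\]
Then $j\le g\le2nj$. Since $rj_r=j(1+j/2)$ and $r(1-\chi)_r\le1-\chi$, we also have $rg_r\le(1+j/2)g$. Identically, $r(\chi w)_r=-\chi w\,(j+n(1-u/w))$. At the zero, $u/w=\chi$ and $(u/w)_r=\chi_r$, so there
\[
ru_r=-gu,\qquad r(ru_r)_r\ge(g^2-rg_r)u .
\]
We insert this into the equations
\[
u_t=\Delta\Phi(u)+u_rv_r+u^2v,\qquad w_t=\frac nr\Phi(u)_r+uw\bar v,
\]
and use $uD'(u)\ge-(1-m)D(u)$ and $u^2v\ge\chi uw\bar v$. The result is
\[
\frac{J_t}u\ge\frac{D(u)}{r^2}\Big[mg^2-rg_r+\big(2-n(1-\chi)\big)g\Big]-\frac{gw\bar v}n-\frac{j\ell'}\ell .
\]
The bracket is at least $g\big[(m-\tfrac12)j+1-n(1-m)\big]\ge g/2$. By \eqref{ellbound},
\[
\frac{J_t}u\ge\frac j{\ell^2}\Big(\frac{D(u)}2-2\ell^2w\bar v-\ell\ell'\Big)>0,
\]
a contradiction.
\end{proof}

Consumption makes $\nabla v$ small where $u$ is large and varies slowly. This turns the gradient bound into a bound for $u$ whose exponent does not grow with $n$.

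\begin{lem}\label{lemp}
For each $p\ge2$ there is $C(p)>0$ such that
\[
\norm{u(\cdot,t)}_p\le C(p)M^{\frac8{2m-1}(1+\frac2p)}\qquad\text{for }t<T^*.
\]
\end{lem}
\begin{proof}
Constants may now depend on $p$. Let $H=CM^4\ge M$ be a bound for $|\nabla v|$, and put
\[
\tilde u=1+u,\qquad\alpha=p+1-m,\qquad y=\int_\Omega\tilde u^p,\qquad I=\int_\Omega\tilde u^{p+m-3}|\nabla u|^2 .
\]
Testing the first equation and using Young's inequality, we obtain
\begin{equation}\label{test}
y'\le\frac{p(p-1)}2\Big(-I+\int_\Omega\tilde u^\alpha|\nabla v|^2\Big).
\end{equation}
For $\Lambda\ge2$ let $\zeta=(\tilde u^{\alpha/2}-\Lambda^{\alpha/2})_+$. We test $\Delta v=uv$ with $\zeta^2v$ and absorb the mixed term in $\int_\Omega\zeta^2uv^2$. This gives
\[
\int_\Omega\zeta^2|\nabla v|^2\le H^2\int_\Omega\frac{|\nabla\zeta|^2}u+MH\int_{\partial\Omega}\zeta^2\le CH^2\Lambda^{1-2m}\big(I+\tilde u(R,t)^{p+m}\big).
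\]
The boundary value is controlled by one-dimensional interpolation, as in \cite{ZL,W26}. Indeed, the Cauchy--Schwarz inequality and mass conservation give $\int_{R/2}^R|(\tilde u^{(p+m)/2})_r|\,dr\le CI^{1/2}$ and $\min_{[R/2,R]}\tilde u\le C$. Hence $\tilde u(R,t)^{p+m}\le C(I+1)$.

We choose $\Lambda=C_1H^{2/(2m-1)}$, with $C_1$ so large that $\int_\Omega\zeta^2|\nabla v|^2\le(I+1)/4$. Since $\tilde u^\alpha\le2\zeta^2+2\Lambda^\alpha$ and $H^2\le\Lambda$, inequality \eqref{test} yields $y'+cI\le C\Lambda^{p+2}$. As $m>1-\frac2n$, the Gagliardo--Nirenberg inequality and mass conservation give $y\le I+C$. Therefore $y\le C\Lambda^{p+2}$.
\end{proof}

\subsection{On the second moments of $u$}
For $s\in(0,L]$ and $t>0$, define $r_s(t)$ by $U(r_s(t),t)=s$, and let
\[
\Psi_s(t)=\Psi(r_s(t),t)=2\int_0^Rr\,(s-U(r,t))_+\,dr .
\]
The last expression is continuous up to $t=0$ and nondecreasing in $s$. Since $\Phi(u)\le u$, we obtain from \eqref{moment} that
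\begin{equation}\label{Psis}
\Psi_s'\le2nL-2\int_0^{r_s}r^{2-n}F\,dU .
\end{equation}
Put $K_0=LR^2/\ell_0^2\ge4n^2L$. The next lemma shows that the mass follows the scale $\ell$.

\begin{lem}\label{lemiter}
There is $c_0=c_0(n)>0$ with the following property. Let $s_0\in\{L,\frac34L\}$, $K\ge K_0$, $\beta\ge(2nL-\frac34Kd)_+$ and $\omega_0>0$, and suppose that
\[
K\omega_0^{\frac{n-2}2}\le c_0L^{\frac{n+2}2},\qquad\Psi_{s_0}\le K\ell^2+\beta t+\omega_0\quad\text{on }[0,T^*).
\]
Then $\Psi_{s_0-L/4}\le K\ell^2+\beta t$ on $[0,T^*)$.
\end{lem}
\begin{proof}
Let $E_s=\Psi_s-K\ell^2-\beta t$ and $\omega(s)=\sup_{t<T^*}(E_s(t))_+$. Note that $E_s(0)\le0$. Fix $0<s<s+h\le s_0$, and consider a time at which $E_s>0$. Then $K\ell^2<LR^2$, so $\ell<\ell_0$. Also
\[
hr_s^2\le\Psi_{s+h}-\Psi_s\le\omega(s+h).
\]
Let $\mu=s-U(2\ell,t)$. We have $\Psi_s\le4L\ell^2+\mu_+r_s^2$ and $4L\ell^2\le\Psi_s/2$. Hence $\mu r_s^2\ge E_s/2>0$. For $r\ge2\ell$, we have $F(r,t)\ge v(2\ell,t)\big(U(r,t)-U(2\ell,t)\big)$. Therefore
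\[
2\int_0^{r_s}r^{2-n}F\,dU\ge v(2\ell,t)\mu^2r_s^{2-n}\ge\frac{v(2\ell,t)E_s^2}{4r_s^{n+2}}.
\]
By \eqref{Psis}, \eqref{ell} and the assumption on $\beta$,
\[
E_s'\le v(2\ell,t)\Big(C_0K-\frac{E_s^2}{4r_s^{n+2}}\Big).
\]
So $E_s$ cannot increase beyond $2\sqrt{C_0K}\,(\omega(s+h)/h)^\theta$, where $\theta=\frac{n+2}4>1$. That is,
\[
\omega(s)\le2\sqrt{C_0K}\,h^{-\theta}\omega(s+h)^\theta .
\]
For a nondecreasing function with this property, Stampacchia's iteration lemma \cite[Chapter II, Lemma B.1]{KS} gives $\omega(s_0-h_0)=0$ whenever
\[
h_0^\theta\ge2^{\theta^2/(\theta-1)}\cdot2\sqrt{C_0K}\,\omega(s_0)^{\theta-1}.
\]
As $\omega(s_0)\le\omega_0$, this holds for $h_0=L/4$ if $c_0$ is small.
\end{proof}

A large boundary value quickly confines most of the mass to a small ball.

\begin{lem}\label{lemconf}
Let $t_0=M^{-1/(n-1)}$. Then $\Psi_L(t)\le Ct_0$ for $t_0\le t<T_{max}$.
\end{lem}
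\begin{proof}
Put $\gamma=F(R,t)/M\le L$. Since $dU\ge dF/M$,
\[
2\int_0^Rr^{2-n}F\,dU\ge R^{2-n}M\gamma^2 .
\]
By \eqref{basic}, $v\ge M(1-\gamma r^{2-n})$. So $v\ge M/2$ where $r^{n-2}\ge2\gamma$, and this region has $dU$-measure at most $2\gamma$. It follows that
\[
\Psi_L\le L(2\gamma)^{\frac2{n-2}}+2R^2\gamma\le C\gamma^{\frac2{n-1}}.
\]
Now \eqref{Psis} gives $\Psi_L'\le2nL-cM\Psi_L^{n-1}$. Hence
\[
\Psi_L(t)\le CM^{-\frac1{n-1}}+C(Mt)^{-\frac1{n-2}},
\]
which implies the claim.
\end{proof}

\subsection{Proof of Theorem~\ref{thm2}}
Choose $\lambda_0$ such that $L\ge R^n/(c_0\ell_0^2)$ for $\lambda\ge\lambda_0$, and fix such a $\lambda$. Then Lemma~\ref{lemiter} applies with $s_0=L$, $K=K_0$, $\beta=2nL$ and $\omega_0=LR^2$. It gives $\Psi_{3L/4}\le K_0\ell^2+2nLt$. Using this for $t\le t_0$ and Lemma~\ref{lemconf} for $t\ge t_0$, we obtain
\[
\Psi_{3L/4}\le K_0\ell^2+C_2M^{-\frac1{n-1}}\qquad\text{on }[0,T^*).
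\]

We apply Lemma~\ref{lemiter} again, now with
\[
s_0=\tfrac34L,\qquad K=K_0/d,\qquad\beta=0,\qquad\omega_0=C_2M^{-\frac1{n-1}}.
\]
Here $K\ge K_0$ and $\frac34Kd\ge2nL$. Moreover, $K\le CM^{3n(1-m)}$ and
\[
3n(1-m)<\frac14\le\frac{n-2}{2(n-1)}.
\]
Thus $K\omega_0^{(n-2)/2}\to0$ as $M\to\infty$, and for all large $M$ we conclude that
\[
\frac L4\,r_{L/4}^2\le\Psi_{L/2}\le K\ell^2\le CM^{1/4}\ell^2\qquad\text{on }(0,T^*).
\]

Suppose that $T^*<T_{max}$. Then $\ell(T^*)=M^{-3}$, and so $r_{L/4}(T^*)\le CM^{-23/8}$. H\"older's inequality and $n\ge3$ give
\[
\norm{u(\cdot,T^*)}_p\ge c(p)M^{\frac{69}8(1-\frac1p)}.
\]
On the other hand, $2m-1>\frac{17}{18}$, so that $\frac8{2m-1}<\frac{144}{17}<\frac{69}8$. If we fix $p$ large, the last estimate contradicts Lemma~\ref{lemp} for all sufficiently large $M$.

Hence there is $M_1$ such that $T^*=T_{max}$ whenever $M\ge M_1$. For each such $M$, Lemmas~\ref{lemharnack} and~\ref{lemp} bound $\norm{\nabla v}_\infty$ and every $\norm u_p$, $p<\infty$, uniformly on $(0,T_{max})$. By the standard Moser--Alikakos iteration (see \cite{Al,TW}, and its use for \eqref{main} in \cite{AKK}), these bounds imply a uniform bound for $\norm u_\infty$. Proposition~\ref{local} then gives $T_{max}=\infty$.\qed

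\end{document}
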